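\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\LU}{\Lambda_{\mathrm U}}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
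\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cl}{\operatorname{Cl}_K}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Htr}{H_{\mathrm{tr}}}

\title[The kernel of the unitary Kudla--Millson lift]{The kernel of the unitary Kudla--Millson lift for arbitrary Hermitian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F27; Secondary 11F55, 11F70, 14G35}
\keywords{Kudla--Millson lift, ball quotients, Weil representation, Bruhat--Tits tree}

\begin{document}
\begin{abstract}
We determine the kernel of the Kudla--Millson lift for every even Hermitian lattice of signature $(n,1)$, $n\geq2$, over every imaginary quadratic field.
Cycle integrals reduce the problem to finitely many local operators, whose kernels we compute on Bruhat--Tits buildings.
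We deduce a rank formula and an injectivity criterion involving the ideal class group.
The criterion is sufficient for $n\geq2$ and necessary for $n\geq14$, and the bound $14$ is sharp.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theta series of Kudla and Millson \cite{KM} turn elliptic cusp forms into closed differential forms on arithmetic quotients of orthogonal and unitary type.
The kernel of this lift reflects linear relations among Heegner divisors, and its vanishing is the main input to converse theorems for Borcherds products \cite{Bru02,Bru14}.

For ball quotients of dimension $n>2$, Yao \cite{Yao} proved that the lift is injective on unit-invariant cusp forms when the lattice splits a certain Hermitian hyperbolic plane.
Yao also found a lattice over $\Q(\sqrt{-7})$ for which injectivity fails.
The splitting hypothesis excludes every lattice with an integral Hermitian form, and the bound on $n$ excludes Picard modular surfaces.
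Here we compute the kernel without either restriction.

\subsection{Main results}
Let $K$ be an imaginary quadratic field with ring of integers $\cO$, unit group $\cU$, class group $\Cl$ and discriminant $\delta^2=-D$.
Let $L$ be a lattice in a Hermitian space $(V,h)$ of signature $(n,1)$ over $K$.
We assume that $L$ is even, meaning that $Q(x)=h(x,x)$ is integral on $L$.
Let $L^\vee$ be the dual for $\Tr_{K/\Q}h$, put $A_L=L^\vee/L$, and let $\rho_L$ be the Weil representation on $\C[A_L]$.
The Kudla--Millson lift
$$
\LU(g)=\int_{\SL_2(\Z)\backslash\mathbb H}\langle\Theta_L^{\mathrm{KM}}(\tau),g(\tau)\rangle\,v^{n+1}\frac{du\,dv}{v^2},
\qquad g\in S_{n+1,\rho_L},
$$
is a closed $(1,1)$-form on the ball of negative lines in $V\otimes_K\C$.
It factors through the projection $P_{\cU}$ onto the $\cU$-invariant forms.

Let $\Htr=\cO e\oplus\cO e'$, with $e,e'$ isotropic and $h(e,e')=\delta^{-1}$.
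Yao's theorem \cite[Theorem 1.1]{Yao} states that $\ker\LU=\ker P_{\cU}$ if $n>2$ and $L$ splits off $\Htr$.
Let $\Sigma$ be the finite set of primes $p$ for which $L_p=L\otimes\Z_p$ does not split off $\Htr\otimes\Z_p$.
For $\fp\mid p$, put $r_p=n+1-\dim_{\cO/\fp}(A_L/\fp A_L)$.
By Lemma \ref{lem:lattice}, $p\in\Sigma$ if and only if $r_p\leq1$, and Yao's splitting hypothesis says that $\Sigma$ is empty.

For a fractional ideal $\fb$, the even lattice $L_\fb=(\fb L,h/N\fb)$ defines the same ball quotient as $L$.
The full space of cusp forms on $\mathrm U(1,1)$ attached to $L$ is
$$
\bS=\bigoplus_{[\fb]\in\Cl}S^{\cU}_{n+1,\rho_{L_\fb}}.
$$
Let $\bL$ be the sum of the lifts of the summands.
Its restriction to $\bS_1=S_{n+1,\rho_L}^{\cU}$ is $\LU$.

In Section \ref{sec:local} we attach to each $p\in\Sigma$ a representation $\cR_p$ of a compact open subgroup of $\mathrm U(1,1)(\Q_p)$.
It is realized on the functions on the following finite set:
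\begin{itemize}
\item for $p$ inert, the pairs $(\mu,m)\in L_p^\vee/L_p\times\Q_p/p\Z_p$ with $m\equiv Q(\mu)\bmod\Z_p$ that are not of the form $(x,Q(x))$ with $x\in L_p^\vee\setminus pL_p^\vee$;
\item for $p$ ramified, the group $\fp L_p^\vee/L_p$;
\item for $p$ split, the pairs in the $\fp$-part of $A_L$ whose span in $A_L/\fp A_L$ has dimension less than $2-r_p$.
\end{itemize}
For $\Delta\subseteq\Sigma$, let $\bS^\Delta$ be the space of cusp forms obtained from $\bS$ by putting $\cR_p$ in place of the $p$-part of the Weil representation for $p\in\Delta$; see \eqref{eq:SDelta}.
Its dimension is computable by Riemann--Roch.

\begin{theorem}\label{thm:kernel}
Let $n\geq2$, and let $K$ and $L$ be arbitrary.
The maps $\partial_p:\bS^{\{p\}}\to\bS$ given by the finite sums \eqref{eq:dtree} and \eqref{eq:dsplit} are injective, and
$$
\ker\bL=\sum_{p\in\Sigma}\im\partial_p,
\qquad
\ker\LU=\ker P_{\cU}\oplus\Bigl(\bS_1\cap\sum_{p\in\Sigma}\im\partial_p\Bigr).
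$$
Moreover,
$$
\operatorname{rank}\bL=\sum_{\Delta\subseteq\Sigma}(-1)^{|\Delta|}\dim\bS^\Delta.
$$
If the prime ideals above $\Sigma$ are principal, then each $\bS^\Delta$ is graded by $\Cl$, and the same formula with the identity components $\bS_1^\Delta$ gives the rank of $\LU$.
\end{theorem}

For $\Sigma=\emptyset$, this extends Yao's theorem to $n=2$.
For $n=1$ the lift is zero (Subsection \ref{subsec:SW}), so no dimension remains open.

We next decide when $\LU$ is injective on $\bS_1$.
The first condition concerns only the quadratic form.
\begin{enumerate}
\item[(A)] For every $p$, the quadratic $\Z_p$-lattice $(L_p,Q)$ splits off a unimodular hyperbolic plane $U$.
\end{enumerate}
Under (A), a prime $p\in\Sigma$ is either ramified, or split with $L_p\simeq\langle1\rangle\perp\langle p^{a_p}\rangle\perp\cdots$, where the exponents are nondecreasing and $a_p\geq1$.
In the first case, put $\mathcal V_p=\C+\C s_p$.
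In the second, let $\mathcal V_p$ be the space of symmetric polynomials in $s_p,t_p$ of degree at most $a_p$ in each variable.
Choose a prime $\fp$ above each $p\in\Sigma$.
\begin{enumerate}
\item[(B)] The substitution $s_p\mapsto[\fp]$ is an injective map $\bigotimes_{p\in\Sigma}\mathcal V_p\to\C[\Cl][(t_p)_p]$.
\end{enumerate}
The involution $F\mapsto(s_pt_p)^{a_p}F(s_p^{-1},t_p^{-1})$ shows that the choice of $\fp$ is immaterial.

\begin{theorem}\label{thm:criterion}
If $n\geq2$ and $L$ satisfies \textup{(A)} and \textup{(B)}, then $\ker\LU=\ker P_{\cU}$.
The converse holds for $n\geq14$, and fails for infinitely many lattices with $n=13$.
\end{theorem}

Condition (B) fails as soon as one $\fp$ is principal, because of the polynomial $s_p-1$ or $(s_p-1)(t_p-1)$.
So for class number one and $n\geq14$, Yao's splitting hypothesis is necessary.
For every other field it is not (Subsection \ref{subsec:sharp}).
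If $\Sigma$ is a single split prime, (B) says that $[\fp]$ has order greater than $a_p$.
If $\Sigma$ consists of ramified primes, it says that no nonempty product of distinct $\fp$ is principal.

For self-dual Hermitian lattices, the kernel is a space of scalar forms, whatever the class number.
Write $\epsilon_K$ for the quadratic character of $K$.

\begin{theorem}\label{thm:selfdual}
Let $n\geq2$, let $D$ be odd, and let $L$ be self-dual for $h$.
Then
$$
\ker\LU\simeq\bigl\{g\in S_{n+1}(\Gamma_0(D),\epsilon_K^{n+1}):g(-1/D\tau)=(\sqrt D\,\tau/i)^{n+1}g(\tau)\bigr\},
$$
where $g$ corresponds to $\sum_{\gamma\in\Gamma_0(D)\backslash\SL_2(\Z)}(g|_{n+1}\gamma)\,\rho_L(\gamma)^{-1}\mathbf e_0$.
\end{theorem}

When some prime above $\Sigma$ is not principal, Theorem \ref{thm:kernel} gives $\ker\LU$ as an intersection of explicit subspaces, and we do not give a general closed formula for its dimension.
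Nor do we list the exceptions to the converse in Theorem \ref{thm:criterion} for $n\leq13$.

\subsection{Methods of proof}
In the orthogonal case, injectivity has been proved under lattice hypotheses by Fourier expansions \cite{Bru02,Bru14,MZ,LZZ}, by the Rallis inner product formula \cite{BF}, and by Metzler's cycle integrals \cite{Met}.
Bruinier constructed elements of the kernel at prime level \cite[Section 6.1]{Bru14}.
General nonvanishing theorems for theta lifts \cite{GQT} concern whole automorphic representations, and do not say which vectors of a given level are killed.

Our global argument starts from the cycle integrals of Metzler and Yao, and uses Yao's sieve over ideals at the primes outside $\Sigma$.
For $n=2$, the theta integral lies outside Weil's range of convergence and the Dirichlet series is evaluated on the edge of absolute convergence.
We prove the required Siegel--Weil identity directly, and control the sieve by the prime number theorem for $\GL_2$ over $K$.
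The conclusion is that $\ker\bL$ is annihilated by $\prod_{p\in\Sigma}T_p$, where $T_p$ is the local operator of the doubling method.
Operators of this kind appear in \cite{BF}, and in M\"uller's work on definite lattices satisfying (A) \cite{Mul}.

We then compute $\ker T_p$ for every lattice, including those at dyadic primes.
The translates of the finite Weil representation form a system of subspaces indexed by vertices of a building, in the spirit of \cite{SS,MS}.
We show that the relations among nearby subspaces account for the whole kernel.
To isolate one ideal class, we follow the kernel under twists by class group characters.
At split primes this rests on a freeness theorem over a graded Hecke algebra, proved by an argument of Ihara type.

\subsection{Application to Borcherds products}
For $n\geq2$, injectivity of $\LU$ implies the converse theorem for unitary Borcherds products \cite[Proposition 4.8]{Yao}.
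Theorem \ref{thm:criterion} therefore extends \cite[Theorem 1.4]{Yao} as follows.

\begin{corollary}
Let $n\geq2$ and $\cU=\{\pm1\}$, and assume \textup{(A)} and \textup{(B)}.
Let $F$ be a meromorphic modular form, with a multiplier system of finite order, for a finite index subgroup of the discriminant kernel of $L$.
Suppose that $\operatorname{div}F$ is a finite sum $\frac12\sum c(m,\mu)H_{\mathrm U}(m,\mu)$ of Heegner divisors with $c(m,\mu)=c(m,-\mu)\in\Z$.
Then $F$ is a constant multiple of a Borcherds product for $L$.
\end{corollary}

\noindent\textbf{Outline.}
Sections \ref{sec:lattices} and \ref{sec:weil} contain preliminaries on lattices and on cusp forms.
The local kernels are computed in Section \ref{sec:local}, and the global argument is given in Section \ref{sec:cycles}.
Section \ref{sec:proofs} proves the three theorems and gives examples.

\section{Hermitian lattices and local splittings}\label{sec:lattices}

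From now on $n\geq2$ and $k=n+1$.
We have $h(L,L)\subseteq\delta^{-1}\cO$ and $\Tr(\delta^{-1}\cO_p)=\Z_p$.
The integer $r_p$ is the dimension of the image of $L$ in $L^\vee/\fp L^\vee$.
If $p$ is unramified, then $L_p$ is an orthogonal sum of lattices $\langle p^c\rangle$, by \cite{Jac} or by the elementary divisor theorem, and $r_p$ counts the summands with $c=0$.

\begin{lemma}\label{lem:lattice}
\leavevmode
\begin{enumerate}[(i)]
\item One has $p\in\Sigma$ if and only if $r_p\leq1$. If $p\in\Sigma$ is ramified, then $r_p=0$.
\item The set $\Sigma$ is empty if and only if $L$ splits off $\Htr$.
\item The lattice $(L_p,Q)$ splits off $U$ if and only if $Q(x)\in p\Z_p$ for some $x\in L_p\setminus pL_p^\vee$. For unramified $p\in\Sigma$, this happens exactly when $p$ is split and $r_p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A copy of $\Htr\otimes\Z_p$ in $L_p$ is self-dual for the trace form, so it splits off and forces $r_p\geq2$.
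For unramified $p$ it is isometric to $\langle1\rangle\perp\langle1\rangle$, which settles this case.
Let $p$ be ramified, with uniformizer $\varpi\in K_p$, and suppose that $r_p\geq1$.
Then $h(x,y)=\delta^{-1}$ for some $x,y\in L_p$.
For $t\in\Z_p$,
$$
Q(x+t\varpi y)=Q(x)+t(\overline\varpi-\varpi)/\delta+t^2N(\varpi)Q(y).
$$
The linear coefficient is a unit and the quadratic one is not, so Hensel's lemma gives an isotropic vector $e=x+t\varpi y$.
After multiplying $y$ by a unit, we have $h(e,y)=\delta^{-1}$.
Take $e'=y+ce$, where $c\in\cO_p$ and $\Tr(c/\delta)=-Q(y)$.
This shows that $p\notin\Sigma$.

(ii) Suppose that $\Sigma=\emptyset$.
Since $V$ is isotropic, it contains a pair $e,e'$ with the Gram matrix of $\Htr$, and this pair lies in almost every $L_p$.
By Witt's theorem, some element of $\mathrm U(V)(\A_f)$ moves it into $\widehat L$.
We may take this element of determinant one, because the orthogonal complement of the pair is nonzero.
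Strong approximation for $\mathrm{SU}(V)$ then gives such a pair in $L$.
The converse is clear.

(iii) Given $x$, choose $y\in L_p$ with $\Tr h(x,y)=1$.
Hensel's lemma makes $x+ty$ isotropic for some $t\in p\Z_p$, so $\Z_px+\Z_py\simeq U$.
The converse is clear.
Let $p\in\Sigma$ be unramified.
In a diagonal basis, the condition says that $r_p=1$ and that the norm form on $\cO/p\cO$ is isotropic.
\end{proof}

\section{Weil representations and cusp forms on $\mathrm U(1,1)$}\label{sec:weil}

\subsection{The adelic lift}
We use the conventions of \cite[Sections 3 and 4.3]{Yao}.
The group $G=\mathrm U(1,1)$ contains $\SL_2$ and the matrices $\mm(a)=\operatorname{diag}(a,\overline a^{-1})$ and $\nn(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.
The group $G(\A_f)$ acts unitarily on the Schwartz space $\cS=\cS(V(\A_f))$, with
$$
\mm(a)\phi(x)=\chi(a)|a|^{k/2}\phi(ax),\qquad \nn(b)\phi(x)=\psi(bQ(x))\phi(x).
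$$
Here $\psi$ is the standard additive character, and $\chi$ is a Hecke character extending $\epsilon_K^k$ with $\chi_\infty(z)=(z/|z|)^{-k}$.
Put $\cK_p=\mm(\cO_p^\times)\SL_2(\Z_p)$ and $\cK=\prod_p\cK_p$.
This group preserves the space $\cS_L=\bigotimes_p\cS_{L,p}$ of $\widehat L$-invariant functions supported on $\widehat L^\vee$.

By Hilbert's Theorem 90, every element of $G(\A_f)$ lies in a coset $\mm(a)\SL_2(\A_f)$.
Sending it to the class of the ideal $(a)$ defines a homomorphism $\cl:G(\A_f)\to\Cl$.
Its kernel is $G(\Q)\cK$, by strong approximation.
We extend $\cl$ trivially to $G(\mathbb R)$.

Put $g_\tau=\nn(u)\mm(\sqrt v)\in G(\mathbb R)$ for $\tau=u+iv$.
Consider the cusp forms $F$ on $G(\Q)\backslash G(\A)$ that are holomorphic of weight $k$ and transform by $\chi_\infty$ under the centre of $G(\mathbb R)$.
Their complex conjugates form an admissible unitary representation $\Pi$ of $G(\A_f)$.
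Define a linear map on $\cS\otimes\Pi$ by
$$
\bL(\phi\otimes\overline F)=\int_{G(\Q)\backslash G(\A)}\theta(\gamma;\varphi_{\mathrm{KM}}\otimes\phi)\,\overline{F(\gamma)}\,d\gamma.
$$
We call a sum of elements $\gamma f-f$, for the diagonal action of $G(\A_f)$, a \emph{null} element.
By invariance of the measure, $\bL$ kills null elements.

For $m\in\Q_{>0}$, let $c_m(F)$ be the $m$-th Fourier coefficient of $v^{-k/2}F(g_\tau)$, so that $|c_m(F)|\ll_m\sup|F|$.
Define $W_m:\cS\otimes\Pi\to\cS$ by $W_m(\phi\otimes\overline F)=\overline{c_m(F)}\,\phi$.
Then
\begin{equation}\label{eq:unip}
W_m(\nn(b)f)(x)=\psi\bigl(b(Q(x)-m)\bigr)W_m(f)(x).
\end{equation}

Let $\fb=(a)^{-1}$.
In the variable $N(\fb)\tau$, the component of $G(\Q)\backslash G(\A)/\cK$ through $\mm(a)$ has arithmetic group $\cU\SL_2(\Z)$, and the theta kernel on it is that of $L_\fb$.
The usual dictionary thus attaches to $f\in(\cS_L\otimes\Pi)^{\cK}$ forms $g_\fb\in S_{k,\rho_{L_\fb}}^{\cU}$ with Fourier coefficients
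\begin{equation}\label{eq:dict}
\overline{b_{g_\fb}(m/N\fb,x)}=(N\fb)^{-k}\,W_m(\mm(a)f)(x),\qquad x\in\fb\widehat L^\vee.
\end{equation}
For $\alpha\in K^\times$, the isometry $\alpha:L_\fb\to L_{\alpha\fb}$ carries $g_\fb$ to $g_{\alpha\fb}$.
We identify $(\cS_L\otimes\Pi)^{\cK}$ with $\bS$ by this conjugate linear bijection.
For a suitable Haar measure, $\bL(f)=\sum_{[\fb]}\LU(g_\fb)$, as in the introduction.
The summands of $\bS$ are the spaces $\bS_c$ of elements supported on $\cl^{-1}(c)$.

\subsection{Existence of cusp forms}

\begin{lemma}\label{lem:exist}
Let $\cJ\subset G(\A_f)$ be a compact open subgroup containing $\mm(\widehat\cO^\times)$.
Let $\sigma$ be a smooth finite-dimensional representation of $\cJ$ with a nonzero vector on which $\mm(u)$ acts by $\chi_f(u)$ for all $u\in\cU$.
If $n\geq14$, then some element of $(\sigma\otimes\Pi)^{\cJ}$ has nonzero restriction to every set $\cl^{-1}(c)$.
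\end{lemma}

\begin{proof}
A vector space over $\C$ is not a finite union of proper subspaces.
It therefore suffices to find, for each $\gamma\in G(\A_f)$, an element that is nonzero on $G(\mathbb R)\gamma$.
Put $\Gamma=G(\Q)\cap\gamma\cJ\gamma^{-1}$.
Its scalars form the group $\cU$, and $\Gamma/\cU$ is a Fuchsian group with a cusp, so it has covolume $A\geq\pi/3$.
The elements supported on $G(\Q)G(\mathbb R)\gamma\cJ$ correspond to cusp forms of weight $k$ for $\Gamma$ with values in the eigenspace described in the statement.
Let $\rho>0$ be the dimension of this eigenspace.

Let $g$ be the genus of $\Gamma\backslash\mathbb H$, and let $e_j$ be the orders of its elliptic points and cusps, with $e_j=\infty$ at a cusp.
The local exponents of our forms lie in $[0,1-1/e_j]$.
Hence the forms are the sections of a vector bundle of rank $\rho$ and degree at least $\rho\bigl(kA/4\pi-\sum_j(1-1/e_j)\bigr)$.
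Since $\sum_j(1-1/e_j)=A/2\pi+2-2g$, Riemann--Roch bounds their dimension below by
$$
\rho\Bigl(\frac{(k-2)A}{4\pi}-1+g\Bigr)\geq\rho\,\frac{k-14}{12}>0.\qedhere
$$
\end{proof}

Every nonzero Schwartz function invariant under $x\mapsto ux$ for $u\in\cU$ is a vector of the required kind.

\section{The local operators and their kernels}\label{sec:local}

Fix a prime $p$ and an admissible unitary representation $\pi$ of $G_p=G(\Q_p)$.
Put $E(\pi)=(\cS_{L,p}\otimes\pi)^{\cK_p}$ and $\cX=G_p/\cK_p$, with base point $o$.
For $v=\gamma o$, let $\cS_v=\gamma\cS_{L,p}$, and let $P_v$ be the orthogonal projection of $L^2(V_p)$ onto $\cS_v$.
We view $f\in E(\pi)$ as the equivariant family $f_v=\gamma f\in\cS_v\otimes\pi$, and define
$$
(T_pf)_v=\sum_{w\in\cX}P_vf_w.
$$
We shall check in each case that
\begin{equation}\label{eq:L1}
\sum_{w\in\cX}\|P_vP_w\|<\infty.
\end{equation}
This gives absolute convergence of $T_p$ and of the similar sums below.
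Their values are fixed by open subgroups, so they lie in $\cS_v\otimes\pi$ by admissibility.
For a character $\xi$ of $\Cl$, let $T_p^\xi$ be the operator attached to $\pi\otimes(\xi\circ\cl)$.
It acts on the same space $E(\pi)$.

\subsection{Relations on the tree}
The group $G_p$ acts on the Bruhat--Tits tree of $\SL_2(\Q_p)$, with $\mm(a)$ acting as $\operatorname{diag}(Na,1)$.
We treat two settings together.
\begin{enumerate}
\item[(E)] The prime $p$ is arbitrary, and $G_p$ is replaced in all the definitions above by $G_p^0=\SL_2(\Q_p)\cK_p$.
Then $\cX$ is the set of even vertices.
A \emph{block} is the set of neighbours of an odd vertex.
Put $t=p$.
\item[(R)] The prime $p$ is ramified, so that $\cX$ is the set of all vertices.
A \emph{block} is a pair of adjacent vertices.
Let $t=\varpi$ be a uniformizer of $K_p$.
\end{enumerate}
For inert $p$ we have $G_p^0=G_p$, so (E) describes the original operator $T_p$.

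Put $v_j=\mm(t)^{-j}o$.
The space $\cS_{v_j}$ consists of the $t^jL_p$-invariant functions supported on $t^jL_p^\vee$.
For $i\leq j$, the projection $P_{v_j}$ therefore acts on $\cS_{v_i}$ by restricting functions to $t^jL_p^\vee$.
Any two points of $\cX$ can be moved to $v_0,v_j$ for some $j\geq0$.
It follows that
\begin{equation}\label{eq:markov}
P_uP_w=P_uP_vP_w\qquad\text{if $v$ lies on the geodesic from $u$ to $w$.}
\end{equation}
It also follows that $\|P_{v_j}P_o\|\ll|t|^{jk/2}$, where $|t|=|Nt|_p$.
There are $O(|t|^{-j})$ points as far from $o$ as $v_j$, so \eqref{eq:L1} holds because $k\geq3$.

Let $C_0$ be the block containing $o$ and $v_1$, and let $\cJ$ be its stabilizer.
Define $\cR$ to be the kernel of the sum map $\bigoplus_{v\in C_0}\cS_v\to\cS(V_p)$.
An element $r\in(\cR\otimes\pi)^{\cJ}$ is an equivariant family $r_{v,C}\in\cS_v\otimes\pi$, indexed by blocks $C$ and points $v\in C$, with $\sum_{v\in C}r_{v,C}=0$.
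Put
\begin{equation}\label{eq:dtree}
(\partial r)_v=\sum_{C\ni v}r_{v,C}.
\end{equation}
We write $\cJ_p,\cR_p,\partial_p$ for these objects in setting (E) if $p$ is inert, and in setting (R) if $p$ is ramified.

\begin{proposition}\label{prop:tree}
In both settings, $\partial$ is an isomorphism from $(\cR\otimes\pi)^{\cJ}$ onto $\ker T_p$, and its image consists of null elements.
\end{proposition}

\begin{proof}
Let $\cX(v,C)$ be the set of $w\in\cX$ whose nearest point in $C$ is $v$.
For $f\in E(\pi)$, put $(\kappa f)_{v,C}=\sum_{w\in\cX(v,C)}P_vf_w$.
Grouping terms by blocks gives $T_p\partial r=0$.
Every block other than $C$ that meets $\cX(v,C)$ is contained in it, so the same grouping gives $\kappa\partial r=r$.
Thus $\partial$ is injective.

Suppose that $T_pf=0$, and put $r=\kappa f$.
For $u\in C$, \eqref{eq:markov} gives
$$
P_u\sum_{v\in C}r_{v,C}=\sum_{w\in\cX}P_uf_w=0.
$$
So $\sum_{v\in C}r_{v,C}$ lies in $\sum_{u\in C}\cS_u\otimes\pi$ and is orthogonal to it.
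Hence it vanishes, and $r\in(\cR\otimes\pi)^{\cJ}$.
There are $p+1$ blocks $C$ containing $v$, and each $w\neq v$ belongs to $\cX(v,C)$ for exactly $p$ of them.
Therefore $\partial r=f+pT_pf=f$.

Finally, the group acts transitively on the pairs $(v,C)$, so all the $r_{v,C}$ are congruent modulo null elements.
Their sum over a block is zero, so each is null.
\end{proof}

\begin{lemma}\label{lem:R}
In setting \textup{(E)}, $\cR$ is the space of functions on the set described in the introduction for inert primes.
It is zero if $(L_p,Q)$ splits off $U$, and otherwise it has a nonzero element whose components are invariant under $x\mapsto ux$ for $u\in\cU$.
In setting \textup{(R)} with $p\in\Sigma$, the space $\cR\simeq\cS_o\cap\cS_{v_1}$ consists of the functions on $\fp L_p^\vee/L_p$.
\end{lemma}

\begin{proof}
In setting (E), the block $C_0$ consists of $v_1$ and the points $\nn(j/p)o$ for $0\leq j<p$.
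An element of $\bigoplus_j\cS_{\nn(j/p)o}$ has components $\psi(jQ/p)\phi_j$ with $\phi_j\in\cS_o$.
By finite Fourier inversion, it is the same as an arbitrary function $\Phi(\mu,m)=\sum_j\psi(jm/p)\phi_j(\mu)$ of the pairs $(\mu,m\bmod p)$ with $m\equiv Q(\mu)\bmod\Z_p$.
The sum of its components is $x\mapsto\Phi(x,Q(x))$, which is $pL_p$-invariant.
This sum lies in $\cS_{v_1}$ exactly when it vanishes outside $pL_p^\vee$, which proves the first assertion.

If $U$ splits off, every pair comes from a vector whose $U$-component is primitive, so $\cR=0$.
Otherwise, the delta function at $(0,0)$ lies in $\cR$ by Lemma \ref{lem:lattice}(iii).
The last assertion follows from the description of $\cS_{v_1}$, since $L_p\subseteq\fp L_p^\vee$.
\end{proof}

In setting (R), let $E^\flat(\pi)$ be the space of equivariant families $u_{v,w}\in(\cS_v\cap\cS_w)\otimes\pi$ indexed by ordered pairs of adjacent vertices.
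Put $(w_pu)_{v,w}=u_{w,v}$ and $(y_pu)_v=\sum_wu_{v,w}$.
The involution $w_p$ is the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\mm(\varpi)$ on $u_{o,v_1}$, and $y_p:E^\flat(\pi)\to E(\pi)$ is the trace to $\cK_p$.

\begin{lemma}\label{lem:ram}
For ramified $p$, one has $\ker T_p^\xi=y_p\bigl(\ker(w_p+\xi(\fp))\bigr)$.
If $(L_p,Q)$ splits off $U$, then $y_p$ is injective.
\end{lemma}

\begin{proof}
For $\xi=1$, the formula restates Proposition \ref{prop:tree}.
Twisting multiplies $w_p$ by $\xi(\fp)=\pm1$ and does not change $y_p$.
If $y_pu=0$, then $\sum_wu_{v_1,w}=0$ is a relation among the spaces $\cS_w$ for the neighbours $w$ of the odd vertex $v_1$.
It is trivial by Lemma \ref{lem:R} in setting (E).
\end{proof}

\subsection{Split primes}
Let $p$ be split, and put $Y=V\otimes_KK_\fp$.
Let $Y_1\subseteq Y_2$ be the lattices in $Y$ generated by $L$ and $L^\vee$.
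We have $V_p=Y\oplus Y^*$, and the Fourier transform in $Y^*$ gives the usual linear model $\cS(Y\otimes\Q_p^2)$.
In it, $G_p\simeq\GL_2(\Q_p)$ acts by $\gamma\phi(x)=\nu(\gamma)|\det\gamma|^{-k/2}\phi(\gamma^{-1}x)$, with $\nu$ a unitary character.
The set $\cX$ becomes the set of lattices $M\subset\Q_p^2$, with $o=\Z_p^2$.
The space $\cS_M$ consists of the $Y_1\otimes M$-invariant functions supported on $Y_2\otimes M$.

For $M\subseteq M'$, the projection $P_M$ acts on $\cS_{M'}$ by restriction to $Y_2\otimes M$.
If $M'$ has elementary divisors $p^i,p^j$ relative to $M$, the same observation in each coordinate gives $\|P_MP_{M'}\|\ll p^{-k(|i|+|j|)/2}$.
There are $O(p^{|i-j|})$ such lattices, so \eqref{eq:L1} holds.

Define operators on $E(\pi)$ by $(Zf)_M=\sum_{M'\supseteq M}P_Mf_{M'}$ and
\begin{equation}\label{eq:dsplit}
(\partial_pf)_M=P_M\Bigl(f_M-\sum_{[M':M]=p}f_{M'}+pf_{p^{-1}M}\Bigr).
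\end{equation}
The coefficients in \eqref{eq:dsplit} are the M\"obius function of the ordered set of lattices, so $Z$ and $\partial_p$ are mutually inverse.
For a tensor $x$ of rank two, let $M(x)$ be the smallest lattice with $x\in Y_2\otimes M(x)$.
Put $\cJ_p=\cK_p$, and let $\cR_p\subseteq\cS_o$ consist of the functions vanishing on $\{M(x)=o\}$.
This set consists of the pairs in $Y_2$ that are independent modulo $p$.
Since $Y_1$ has image of dimension $r_p$ in $Y_2/pY_2$, we recover the description of $\cR_p$ in the introduction.

For $f\in E(\pi)$ and $x$ of rank two, put
\begin{equation}\label{eq:Psi}
\Psi_f(x)=\sum_Mf_M(x)=(Zf)_{M(x)}(x).
\end{equation}

\begin{proposition}\label{prop:split}
One has $T_pf=0$ if and only if $\Psi_f=0$.
The map $\partial_p$ is an isomorphism from $(\cR_p\otimes\pi)^{\cJ_p}$ onto $\ker T_p$, and this image consists of null elements.
\end{proposition}

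\begin{proof}
The integral $I(M,M')=\int_{M(x)=M}\langle\Psi_f(x),f_{M'}(x)\rangle\,dx$ is $G_p$-invariant.
Since $G_p$ is unimodular and almost every tensor has rank two,
$$
\langle T_pf,f\rangle=\sum_MI(M,o)=\sum_MI(o,M)=\int_{M(x)=o}\|\Psi_f(x)\|^2\,dx.
$$
The same computation with norms justifies the rearrangements, because $\sum_M\|f_M(x)\|$ is bounded on $\{M(x)=o\}$ by \eqref{eq:L1}.
As $T_pf=P_o\Psi_f$, the first assertion follows.
By \eqref{eq:Psi}, $\Psi_f=0$ means that $Zf\in\cR_p\otimes\pi$, which gives the isomorphism.

Modulo null elements, $\partial_pr$ is congruent to $\bigl(1-\sum_{[o:M]=p}P_M+pP_{po}\bigr)r_o$.
This is the restriction of $r_o$ to $\{M(x)=o\}$, which vanishes for $r\in(\cR_p\otimes\pi)^{\cJ_p}$.
\end{proof}

\subsection{A freeness theorem}
Let $p$ be split with $r_p=1$, and write $a=a_p$.
For a suitable basis of $Y_2$, we have $Y_1=Y^{(a)}$, where
$$
Y^{(j)}=\Z_p\oplus\bigoplus_{i=1}^np^{j+b_i}\Z_p,\qquad 0=b_1\leq\dots\leq b_n.
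$$
For $j\geq0$, let $E_j$ be the space $E(\pi)$ formed with $Y^{(j)}$ in place of $Y_1$.
Write a tensor as $(y,z)=(y,z_1,\dots,z_n)$, with entries in $\Q_p^2$.
Each $f\in E_j$ has the form $f_M(y,z)=\mathbf 1_M(y)u_M(z)$.
The formulas
$$
(X_0u)_M=pu_M,\qquad(X_1u)_M=\sum_{[M:M']=p}u_{M'},\qquad(X_2u)_M=u_{pM}
$$
define commuting maps $E_j\to E_{j+1}$.

Twisting $\pi$ by $\xi\circ\cl$ replaces $X_i$ by $\zeta^iX_i$, where $\zeta$ is the value of $\xi$ at a fixed one of the two primes above $p$.
In statements involving $\xi$, and in (B), we take $\fp$ to be that prime.

\begin{proposition}\label{prop:free}
The graded module $\bigoplus_{j\geq0}E_j$ is free over $\C[X_0,X_1,X_2]$, and
$$
\ker T_p^\xi=\bigl(X_0-\xi(\fp)X_1+\xi(\fp)^2X_2\bigr)E_{a-1}.
$$
\end{proposition}

\begin{proof}
Put $R=X_0-X_1+X_2$ and $E_{-1}=0$.
For $j\geq1$, the space $\cR_p$ for $Y^{(j)}$ consists of the functions supported where all $z_i\in p\Z_p^2$.
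For $j=0$ it is zero.
Hence $(\cR_p\otimes\pi)^{\cK_p}=X_2E_{j-1}$, and \eqref{eq:dsplit} gives $\partial_pX_2=R$.
Proposition \ref{prop:split}, applied to the twists of $\pi$, now gives the formula for the kernel.
It also shows that $R$ is injective and that $E_j/RE_{j-1}\simeq\mathcal W_j:=\{\Psi_f:f\in E_j\}$.

We claim that $\mathcal W_j$ is the space of all $G_p$-equivariant $\pi$-valued functions on tensors of rank two that are invariant under
$$
H_j=\{\gamma\in\GL(Y_2):(\gamma-1)Y_2\subseteq Y^{(j)}\}.
$$
Each $f_M$ is $H_j$-invariant, which gives one inclusion.
For the other, take two pairs in $Y_2$, each independent modulo $p$, that are congruent modulo $Y^{(j)}$.
Extend the first to a basis.
The added vectors, the second pair and $Y^{(j)}$ together span $Y_2$, so the added vectors can be changed modulo $Y^{(j)}$ to extend the second pair to a basis.
Thus the pairs lie in one $H_j$-orbit.
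Consequently, an equivariant $H_j$-invariant function $\Psi$ agrees on $\{M(x)=o\}$ with some $f\in E_j$.
Then $\Psi=\Psi_{\partial_pf}$ by \eqref{eq:Psi}, which proves the claim.

On $\bigoplus_j\mathcal W_j$, the operator $X_0$ is $p$ times the inclusion, and $X_2\Psi(y,z)=\Psi(py,z)$.
Suppose that both $\Psi$ and $X_2\Psi$ lie in $\mathcal W_j$.
We show that $\Psi\in\mathcal W_{j-1}$.
The function $\Psi$ is invariant under $y\mapsto\varepsilon y+\sum c_lz_l$ for $\varepsilon\in\Z_p^\times$ and $c_l\in\Z_p$.
The hypothesis on $X_2\Psi$ makes it invariant also under $z_i\mapsto z_i+cy$ for $c\in p^{j-1+b_i}\Z_p$.

If $j\geq1$, commutators give the substitutions $z_i\mapsto z_i+cz_l$ for $l\neq i$ and the same $c$.
When $\varepsilon=1+c$ is a unit, the identity
$$
\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\begin{pmatrix}1&\varepsilon^{-1}\\0&1\end{pmatrix}\begin{pmatrix}\varepsilon^{-1}&0\\0&\varepsilon\end{pmatrix}\begin{pmatrix}1&0\\c/\varepsilon&1\end{pmatrix}
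$$
gives $z_i\mapsto\varepsilon z_i$.
By row reduction these substitutions generate $H_{j-1}$, so $\Psi\in\mathcal W_{j-1}$.

If $j=0$, the substitutions in $y,z_1$ generate a group containing $\SL_2(\Q_p)$.
Conjugating by its diagonal torus gives $y\mapsto y+cz_i$ and $z_i\mapsto z_i+cy$ for all $c\in\Q_p$.
These generate $\SL(Y)$, which is transitive on tensors of rank two since $k\geq3$.
So $\Psi$ is constant.
Equivariance under the scalar matrix $p$ multiplies its norm by $p^{\pm k}$, and hence $\Psi=0$.

Thus $R,X_0,X_2$ is a regular sequence on $\bigoplus_jE_j$.
Since these elements span the linear forms, the module is free.
\end{proof}

\section{Cycle integrals and Euler products}\label{sec:cycles}

The operators $T_p$ act on $\bS$ and commute with one another.
The aim of this section is the following statement.

\begin{proposition}\label{prop:global}
Put $T_\Sigma=\prod_{p\in\Sigma}T_p$.
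If $f\in\bS$ and $\bL(f)=0$, then $T_\Sigma f=0$.
\end{proposition}

\subsection{A Siegel--Weil identity}\label{subsec:SW}
Let $J$ be an even Hermitian lattice of signature $(d,1)$ with $d\geq1$, and let $\Omega$ be the K\"ahler form of its ball.
Its Siegel theta function, of weight $d-1$, is
$$
\Theta_J(\tau,z)=v\sum_{x\in J^\vee}\exp\bigl(2\pi i(\tau Q(x_{z^\perp})+\overline\tau Q(x_z))\bigr)\mathbf e_x.
$$
Write $\mathsf R$ and $\mathsf L$ for the Maass raising and lowering operators.
We use the identities
\begin{equation}\label{eq:KM}
\operatorname{tr}_\Omega\Theta_J^{\mathrm{KM}}=i\,\mathsf R\Theta_J,\qquad
\mathsf L\Theta_J^{\mathrm{KM}}=i\,dd^c\Theta_J.
\end{equation}
For positive definite $J_1$, we also use that $\Theta^{\mathrm{KM}}_{J_1\perp J}$ restricts to $\Theta_{J_1}\otimes\Theta_J^{\mathrm{KM}}$ on the ball of $J$, where $\Theta_{J_1}$ is the holomorphic theta series.
All three are termwise identities of Schwartz forms, valid for every $d\geq1$; see \cite{FH} and \cite[Lemma 6.3 and the proofs of Proposition 4.6 and Lemma 5.1]{Yao}.
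By Stokes' theorem, $\mathsf R\Theta_J$ is orthogonal to holomorphic cusp forms.
In particular, the lift vanishes in signature $(1,1)$, where a $(1,1)$-form is determined by its trace.

Now take $d=n-1$ and put $\vartheta=\mathsf R\Theta_J/d$.
Then $\Theta_J^{\mathrm{KM}}\wedge\Omega^{d-1}=i\vartheta\,\Omega^d$.
The series for $\vartheta$ is that for $\Theta_J$ with the factor $v$ replaced by $1-4\pi vQ(x_{z^\perp})/d$.
Let $Z$ be the quotient of the ball by a neat subgroup of finite index in the discriminant kernel of $J$, and let $dz$ be its invariant probability measure.

Let $E_J(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}(v^s\mathbf e_0)|_{n,\rho_J}\gamma$.
This series converges for $\operatorname{Re}s>0$ and continues holomorphically to $s=0$, with locally uniform polynomial growth in $v$.
Classically (see \cite{Hec} for $n=2$), the form $E=E_J(\cdot,0)$ has three properties:
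\begin{enumerate}[(a)]
\item $E$ tends to $\mathbf e_0$ as $v\to\infty$;
\item $E$ is orthogonal to holomorphic cusp forms;
\item $\mathsf LE$ is zero if $n>2$ and constant if $n=2$.
\end{enumerate}

\begin{lemma}\label{lem:SW}
For $v\geq1/2$, the function $\|\vartheta(\tau,\cdot)\|$ is bounded by a fixed integrable function on $Z$.
Moreover, $\int_Z\vartheta(\tau,z)\,dz=E_J(\tau,0)$.
\end{lemma}

\begin{proof}
At a cusp of $Z$, choose isotropic vectors $\ell,\ell'$ with $h(\ell,\ell')=1$, where $\ell$ represents the cusp.
Write $x=t\ell+x_0+t'\ell'$ with $x_0\perp\ell,\ell'$, and let $y=|Q(\ell_z)|^{-1}$ be the height of $z$.
On a Siegel set, the majorant $Q(x_{z^\perp})-Q(x_z)$ is comparable to $|t|^2/y+Q(x_0)+y|t'|^2$, and the measure in the variable $y$ is a multiple of $y^{-n}dy$.
For $v\geq1/2$, the terms of $\vartheta$ with $t'\neq0$ thus contribute $O(e^{-cy})$, and the others contribute $O(y)$.
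This proves the bound for $n>2$.

For $n=2$, the terms with $t'=0$ are $w(t\sqrt{v/y})$, where $w(t)=(1-4\pi|t|^2)e^{-4\pi|t|^2}$.
Their sum over a lattice coset is clearly bounded for $y\leq v$.
Since $\int_\C w=0$, Poisson summation shows that it is also bounded for $y\geq v$.
So $\vartheta$ is bounded in this case.

Put $\mathcal E=\int_Z\vartheta\,dz$.
It satisfies (a) by dominated convergence and (b) by Fubini's theorem.
For $\tau$ in a compact set, Poisson summation in $t$ gives
$$
\Theta_J(\tau,z)=y\,\theta_\ell(\tau)+O(e^{-cy}),
$$
together with all derivatives.
Here $\theta_\ell$ is a holomorphic theta series for $\ell^\perp/K\ell$, and is constant if $n=2$.
We may therefore differentiate $\mathcal E$ under the integral sign.
By \eqref{eq:KM}, $\mathsf L\vartheta$ is a constant multiple of the Laplacian of $\Theta_J$ in $z$.
Green's formula on the truncation $y\leq Y$ gives $\mathsf L\mathcal E=\lim_{Y\to\infty}Y^{2-n}\sum_\ell c_\ell\theta_\ell$, with constants $c_\ell$.
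This proves (c).

The difference $F=\mathcal E-E$ tends to zero, and $\mathsf LF$ is a constant vector $\lambda$, which is zero if $n>2$.
If $n=2$, then $\lambda$ is $\rho_J$-invariant, and Stokes' theorem for the invariant form $\langle F,\lambda\rangle\,d\tau$ gives $\|\lambda\|^2=0$.
So $F$ is a holomorphic cusp form, and it vanishes by (b).
\end{proof}

\subsection{Vanishing of Dirichlet series}
For the rest of the section, fix $f\in\bS$ with $\bL(f)=0$.
Let $m\in\Q_{>0}$, and let $x\in V(\A_f)$ satisfy $Q(x)=m$.
For a fractional ideal $\fa=(a)$, put
$$
\beta(\fa,x)=|a|^{-1}W_m(\mm(a)f)(x).
$$
This vanishes unless $\fa$ is contained in the fractional ideal $\mathfrak c_x=\{\alpha\in K:\alpha x\in\widehat L^\vee\}$.
In that case, \eqref{eq:dict} and Deligne's bound \cite{Del} give
\begin{equation}\label{eq:beta}
\beta(\fa,x)=(N\fa)^{-n}\,\overline{b_{g_{\fa^{-1}}}(mN\fa,x)}\ll(N\fa)^{-n/2+\varepsilon}.
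\end{equation}
So $\mathcal D(x,s)=\sum_\fa\beta(\fa,x)(N\fa)^{-s}$ converges absolutely for $s>0$.
The next lemma extends \cite[Corollary 6.7]{Yao}.

\begin{lemma}\label{lem:D}
For all such $m$ and $x$, one has $\lim_{s\to0^+}\mathcal D(x,s)=0$.
\end{lemma}

\begin{proof}
The series depends only on $m$, on $\mathfrak c_x$, and on $x$ modulo $\mathfrak c_x^{-1}\widehat L$.
It is therefore locally constant on the adelic quadric $Q(x)=m$.
By strong approximation for indefinite quadrics \cite[104:3]{OM}, we may assume that $x\in V$.

Put $J_1=L\cap Kx$ and $J=L\cap x^\perp$.
For $g\in S_{k,\rho_L}$, let $\widetilde g$ be the induced form for $J_1\perp J$.
Its component at a vector $\lambda$ is that of $g$ if $\lambda\in L^\vee$, and is zero otherwise.
Lemma \ref{lem:SW} and unfolding give
$$
\begin{aligned}
\int_Z\LU(g)\wedge\Omega^{n-2}
&=i\operatorname{vol}(Z)\lim_{s\to0^+}\int_{\SL_2(\Z)\backslash\mathbb H}\langle\Theta_{J_1}\otimes E_J(\cdot,s),\widetilde g\rangle\,v^k\frac{du\,dv}{v^2}\\
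&=i\operatorname{vol}(Z)\frac{\Gamma(n)}{(4\pi)^n}\lim_{s\to0^+}\sum_{0\neq\lambda\in L^\vee\cap Kx}\frac{\overline{b_g(Q(\lambda),\lambda)}}{Q(\lambda)^{n+s}},
\end{aligned}
$$
where $\operatorname{vol}(Z)=\int_Z\Omega^{n-1}$.
Apply this to each pair $(L_\fb,g_\fb)$, with a common quotient $Z$, and sum over the classes $[\fb]$.
Write $\lambda=\alpha x$ and $\fa=\alpha\fb^{-1}$.
Every ideal $\fa\subseteq\mathfrak c_x$ arises $|\cU|$ times, so the sum is a nonzero multiple of $\lim_{s\to0^+}\mathcal D(x,s)$.
\end{proof}

\subsection{Removing the primes outside $\Sigma$}
Let $\fs$ run over the fractional ideals supported above $\Sigma$.

\begin{lemma}\label{lem:sieve}
Let $\fa$ be prime to $\Sigma$, and suppose that $Q(x)=m$ and $\fa x_p\subseteq L_p^\vee$ for $p\notin\Sigma$.
Then $\sum_\fs\beta(\fa\fs,x)=0$.
\end{lemma}

\begin{proof}
Let $I$ be an integral ideal prime to $\Sigma$.
We define a vector $x^I$ by a local form of \cite[Lemma 7.3]{Yao}.
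For $p\in\Sigma$, put $x_p^I=x_p$.
For $p\notin\Sigma$, let $a,\iota$ be local generators of $\fa,I$, and let $x_0$ be the component of $ax_p$ orthogonal to $\Htr\otimes\Z_p$.
Put
$$
x_p^I=a^{-1}\bigl(x_0+\iota^{-1}e+\overline\iota\,t\,e'\bigr),
$$
where $t\in\cO_p$ satisfies $\Tr(\overline t/\delta)=Q(ax_p)-Q(x_0)$.
Then $Q(x^I)=m$.
For a fractional ideal $\ft$ prime to $\Sigma$, the value $\beta(\fa\fs\ft,x^I)$ equals $\beta(\fa\fs\ft,x)$ if $\ft\subseteq I$, and is zero otherwise.
Lemma \ref{lem:D} and M\"obius inversion in $I$ give, for every large $R$,
\begin{equation}\label{eq:sieved}
\lim_{s\to0^+}\sum_\fs\sum_{\ft\in\mathcal T_R}\beta(\fa\fs\ft,x)N(\fs\ft)^{-s}=0.
\end{equation}
Here $\mathcal T_R$ is the set of integral ideals whose norm has no prime factor $\leq R$.

We now factor the terms.
Only the $\fs$ with $\fa\fs\subseteq\mathfrak c_x$ contribute.
Let $N_0\geq1$ annihilate $A_L$.
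If $\ft$ and $\alpha\ft$ lie in $\mathcal T_R$ and $\alpha\equiv1\bmod^\times N_0$, then $\alpha x\equiv x$ modulo $(\fa\fs\ft)^{-1}\widehat L$.
So the $x$-component of $g_{(\fa\fs\ft)^{-1}}$ depends only on $\fs$ and on the ray class of $\ft$ modulo $N_0$.
It belongs to a fixed finite set of scalar cusp forms for congruence subgroups.
Each of these is a linear combination of normalized newforms evaluated at positive rational multiples of $\tau$.
For $R$ large, \eqref{eq:beta} and the multiplicativity of newform coefficients give a finite expansion
$$
\beta(\fa\fs\ft,x)=\sum_j\beta_j(\fs)\,\eta_j(\ft)\,a_j(N\ft)(N\ft)^{-n},\qquad\ft\in\mathcal T_R.
$$
Here $\eta_j$ is a ray class character, $a_j(\cdot)$ are the coefficients of a newform $g_j$ of weight $k$, and $\beta_j(\fs)\ll(N\fs)^{-n/2+\varepsilon}$.
These data do not depend on $R$, and $\sum_\fs|\beta_j(\fs)|<\infty$.
Since $\sum_j\beta_j(\fs)=\beta(\fa\fs,x)$, the lemma follows from \eqref{eq:sieved} once we show that
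\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\lim_{s\to0^+}\sum_{\ft\in\mathcal T_R}\eta_j(\ft)a_j(N\ft)(N\ft)^{-n-s}=1.
\end{equation}

For $n>2$ this follows from absolute convergence at $s=0$.
For $n=2$ the sum is an Euler product with logarithm
$$
\sum_{p>R}\frac{c_p}{p^{1+s}}+O(R^{-1}),\qquad c_p=\frac{a_j(p)}p\sum_{N\fp=p}\eta_j(\fp),\qquad|c_p|\leq4,
$$
where the error is continuous and uniform for $s\geq0$.
Let $\sigma_j$ be the unitary base change of $g_j$ to $K$ \cite{Lan}.
Up to a function holomorphic for $\operatorname{Re}s>-1/2$, the series $\sum_pc_pp^{-1-s}$ is $\log L(1+s,\sigma_j\otimes\eta_j)$.
This $L$-function has no zero or pole in $\operatorname{Re}s\geq0$.
If $\sigma_j$ is cuspidal, it is entire, and the nonvanishing is the theorem of Jacquet and Shalika \cite{JS}.
Otherwise $g_j$ has complex multiplication by $K$, and it is a product of two Hecke $L$-functions of infinity types $(z/|z|)^{\pm2}$, for which the same holds.

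We use the Ingham--Newman theorem \cite{New}: a Dirichlet series with bounded coefficients that continues holomorphically to the closed half-plane of real part $\geq1$ converges there.
Thus $\sum_pc_p/p$ converges.
By Abel's theorem, $\sum_{p>R}c_pp^{-1-s}$ tends to $\sum_{p>R}c_p/p$ as $s\to0^+$.
This tail tends to zero, which proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Let $a$ be a finite idele with $a_p=1$ for $p\in\Sigma$, and put $\fa=(a)$.
Such ideals represent every class.
By \eqref{eq:dict}, it suffices to show that $W_m(\mm(a)T_\Sigma f)(x)=0$ whenever $x\in\fa^{-1}\widehat L^\vee$ and $N\fa\,(Q(x)-m)\in\widehat\Z$.
For $p\notin\Sigma$, we use $\Htr$ to change $x_p$ modulo $\fa^{-1}L_p$ so that $Q(x_p)=m$.
Write $x=(x_\Sigma,x^\Sigma)$.
Up to a positive constant, the coefficient in question is
$$
\int_{G_\Sigma}\int_{x_\Sigma+L_\Sigma}W_m(\gamma\,\mm(a)f)(y,x^\Sigma)\,dy\,d\gamma.
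$$
The outer integral converges absolutely, by \eqref{eq:L1} and the bound on $c_m(F)$.
In Iwasawa coordinates $\gamma\in\nn(b)\mm(a')\cK_\Sigma$, the Haar measure is $|a'|^{-1}db\,d^\times a'$.
By \eqref{eq:unip} and Fourier inversion, the integral over $b$ replaces $dy$ by the Leray measure $d_my$ on the smooth quadric $Q(y)=m$.
We obtain a multiple of
$$
\int_{y\in x_\Sigma+L_\Sigma,\ Q(y)=m}\ \sum_\fs\beta\bigl(\fa\fs,(y,x^\Sigma)\bigr)\,d_my.
$$
The sum converges uniformly on this compact set by \eqref{eq:beta}, and it vanishes by Lemma \ref{lem:sieve}.
\end{proof}

\section{The kernel and the injectivity criterion}\label{sec:proofs}

\subsection{The kernel and the rank}
Let $\Pi_\Sigma$ be the space of $\prod_{p\notin\Sigma}\cK_p$-invariants in $\bigl(\bigotimes_{p\notin\Sigma}\cS_{L,p}\bigr)\otimes\Pi$.
It is an admissible unitary representation of $G_\Sigma$, and hence a direct sum of irreducible representations $\pi=\bigotimes_{p\in\Sigma}\pi_p$.
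The spaces of the introduction are
\begin{equation}\label{eq:SDelta}
\begin{aligned}
\bS^\Delta&=\Bigl(\bigotimes_{p\in\Delta}\cR_p\otimes\bigotimes_{p\notin\Delta}\cS_{L,p}\otimes\Pi\Bigr)^{\prod_{p\in\Delta}\cJ_p\times\prod_{p\notin\Delta}\cK_p}\\
&=\bigoplus_\pi\ \bigotimes_{p\in\Delta}(\cR_p\otimes\pi_p)^{\cJ_p}\otimes\bigotimes_{p\in\Sigma\setminus\Delta}E(\pi_p).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
On each summand of $\bS=\bS^\emptyset$, the operator $T_\Sigma$ is a tensor product.
Hence $\ker T_\Sigma=\sum_p\ker T_p$.
Propositions \ref{prop:tree}, \ref{prop:split} and \ref{prop:global} show that the $\partial_p$ are injective and that
$$
\ker\bL\subseteq\ker T_\Sigma=\sum_{p\in\Sigma}\im\partial_p\subseteq\ker\bL.
$$
The last inclusion holds because $\bL$ kills null elements.
The formula for $\ker\LU$ follows from $\LU=\LU\circ P_{\cU}$.
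The rank of $T_\Sigma$ is
$$
\sum_\pi\prod_{p\in\Sigma}\bigl(\dim E(\pi_p)-\dim(\cR_p\otimes\pi_p)^{\cJ_p}\bigr),
$$
and expanding the product gives the rank formula.
If the primes above $\Sigma$ are principal, then $\cl$ is trivial on $G_\Sigma$.
The same argument then applies to the part of $\Pi_\Sigma$ supported on $\cl^{-1}(1)$.
\end{proof}

Multiplication of automorphic forms by $\xi\circ\cl$ acts on $\bS_c$ by $\xi(c)$, and satisfies $T_p(\xi f)=\xi\,T_p^\xi f$.
All components of $f$ lie in $\ker\bL$ exactly when all the twists $\xi f$ do.
Therefore
\begin{equation}\label{eq:twists}
\bigoplus_{c\in\Cl}(\bS_c\cap\ker\bL)=\bigcap_\xi\ \sum_{p\in\Sigma}\ker T_p^\xi.
\end{equation}

\subsection{Proof of the criterion}
Assume (A) for the moment.
For split $p\in\Sigma$, we substitute $(X_0,X_1,X_2)=(s_pt_p,s_p+t_p,1)$.
This identifies the forms of degree $j$ with the symmetric polynomials of degree at most $j$ in each variable.
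The linear form $X_0-\zeta X_1+\zeta^2X_2$ becomes $(s_p-\zeta)(t_p-\zeta)$, and its multiples become exactly the symmetric polynomials vanishing at $s_p=\zeta$.
For ramified $p\in\Sigma$, Lemma \ref{lem:ram} gives a decomposition
\begin{equation}\label{eq:three}
E(\pi_p)=E^+\oplus E^-\oplus E'',\qquad\ker T_p^\xi=E^{-\xi(\fp)},
\end{equation}
where $E^\pm$ is the image under $y_p$ of the $\pm1$-eigenspace of $w_p$, and $E''$ is any complement.
Put
$$
\bS'=\bigoplus_\pi\ \bigotimes_{p\in\Sigma\text{ split}}E_0(\pi_p)\otimes\bigotimes_{p\in\Sigma\text{ ramified}}E^\flat(\pi_p),
\qquad y=\prod_py_p.
$$
The space $\bS'$ is graded by $\Cl$, and $y$ preserves the grading.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
\emph{Sufficiency.}
For each $\pi$ and $p\in\Sigma$, we construct a vector space $B_p$ and an injection $\iota_p:E(\pi_p)\to\mathcal V_p\otimes B_p$ such that $\iota_p(\ker T_p^\xi)$ vanishes at $s_p=\xi(\fp)$ for every $\xi$.
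For split $p$, take the coordinates in a homogeneous basis of the free module of Proposition \ref{prop:free}.
For ramified $p$, take $B_p=E(\pi_p)$ and multiply the three summands of \eqref{eq:three} by $s_p+1$, $s_p-1$ and $1$.

Let $f$ be the $\pi$-component of an element of \eqref{eq:twists}.
Each coordinate of $(\bigotimes\iota_p)(f)$ lies in $\bigotimes\mathcal V_p$ and vanishes at $(s_p)=(\xi(\fp))$ for every $\xi$.
It is therefore killed by the map in (B), so $f=0$.

\emph{Necessity of \textup{(A)}.}
Let $n\geq14$, and suppose that (A) fails at $p$.
We use setting (E) at $p$.
Since $\cl$ is trivial on $G_p^0$, we may work with the forms supported on $\cl^{-1}(1)$.
By Lemmas \ref{lem:R} and \ref{lem:exist}, the source of $\partial$ is nonzero.
Proposition \ref{prop:tree} then gives a nonzero null element of $\bS_1$.

\emph{Necessity of \textup{(B)}.}
Let $n\geq14$, assume (A), and let $F\neq0$ be in the kernel of the map in (B).
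Choose signs $\varepsilon_p$ at the ramified primes of $\Sigma$ such that the specialization $F_\varepsilon$ at $s_p=\varepsilon_p$ is nonzero.
We regard $F_\varepsilon$ as a polynomial in the operators $X_i$, homogeneous of degree $a_p$ at each split $p$.
Apply Lemma \ref{lem:exist}, using the edge stabilizers at the ramified primes of $\Sigma$.
Its hypothesis is satisfied by the characteristic function of a lattice.
We obtain $u\in\bS'$ with $w_pu=\varepsilon_pu$ for these primes, all of whose graded components $u_c$ are nonzero.
Put $f=F_\varepsilon\,y(u)\in\bS$.

Let $\xi$ be a character.
If $\xi(\fp)=-\varepsilon_p$ for some ramified $p$, then $T_p^\xi f=0$.
Otherwise $F_\varepsilon$ vanishes at $(s_p)=(\xi(\fp))$.
It is then a sum of multiples of the forms $X_0-\xi(\fp)X_1+\xi(\fp)^2X_2$ at the split primes.
In both cases $f\in\sum_p\ker T_p^\xi$.
By \eqref{eq:twists}, the component $f_1\in\bS_1$ lies in $\ker\LU$.

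Write $F_\varepsilon=\sum_\alpha F_\alpha X^\alpha$.
Each monomial shifts the grading by a fixed class, so $f_1=\sum_\alpha F_\alpha X^\alpha y(u_{c(\alpha)})$ for suitable classes $c(\alpha)$.
This is nonzero, by Proposition \ref{prop:free} and the injectivity of $y$.
The assertion for $n=13$ is proved in Subsection \ref{subsec:sharp}.
\end{proof}

\subsection{Self-dual lattices}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
Here $L^\vee=\delta^{-1}L$, and $\Sigma$ is the set of prime divisors of $D$.
Units act on $A_L$ by $\pm1$, so $P_{\cU}$ is the identity.
For $p\mid D$, the quadratic space $L/\fp L$ over $\mathbb F_p$ has dimension at least three and is therefore isotropic.
So (A) holds by Lemma \ref{lem:lattice}(iii).

By genus theory, the only principal products of distinct ramified primes are $\cO$ and $(\delta)$.
Thus the vectors $(\xi(\fp))_{p\mid D}$ are all the sign vectors with product $1$.
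Expand $\bigotimes_pE(\pi_p)$ using \eqref{eq:three}.
A summand lies in \eqref{eq:twists} exactly when its signs cannot be completed to a sign vector with product $1$.
This means that it has no factor $E''$ and that its signs have product $-1$.
So \eqref{eq:twists} equals $y(\ker(w+1))$, where $w=\prod_pw_p$ acts on $\bS'$.

The operator $w$ is translation by the finite part of the rational element $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\mm(\delta)$, and hence preserves the grading.
By Lemma \ref{lem:R}, the elements of $\bS'$ have the form $\mathbf 1_{\widehat L}\otimes\overline F$.
Thus $\bS_1'$ corresponds to $S_k(\Gamma_0(D),\epsilon_K^k)$, and $y$ is the map in the statement.
Let $\Theta_0$ be the $\mathbf e_0$-component of $\Theta_L^{\mathrm{KM}}$, which is nonzero.
The integrand of $\bL$ attached to $g$ is $v^k\Theta_0\overline g$, and $w$ acts on it by $\tau\mapsto-1/D\tau$.
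As in \cite[Proposition 7.14]{Yao}, the transformation law of $\Theta_L^{\mathrm{KM}}$ and the equality $L^\vee=\delta^{-1}L$ give
$$
\Theta_0(-1/D\tau)=i^{1-n}(\sqrt D\,\tau)^k\Theta_0(\tau)=-(\sqrt D\,\tau/i)^k\Theta_0(\tau).
$$
Hence $w$ acts by $-1$ exactly when $g$ satisfies the stated functional equation.
\end{proof}

For $D=7$ and $n=5$, Yao's form $\eta(\tau)^6\eta(7\tau)^6$ satisfies this equation.
For $n=2$, so does $\eta(\tau)^3\eta(7\tau)^3$.
For $D=3$, the solutions form the ideal generated by $\eta(\tau)^6\eta(3\tau)^6$ in the polynomial ring on this form and the theta series of $A_2$ \cite{Que}.
The kernel for a self-dual Eisenstein lattice thus has dimension $\lfloor(n+1)/6\rfloor$, and the lift is injective exactly for $n=2,3,4$.

\subsection{The class group and the bound $n\geq14$}\label{subsec:sharp}
Let $M$ be an even Hermitian lattice of signature $(n,1)$ that splits off $\Htr$.
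Let $p=\fp\overline\fp$ be a split prime not dividing $|A_M|$, and let $L\subset M$ be the inverse image of a line in $M/\fp M$.
Then $L_p\simeq\langle1\rangle\perp\langle p\rangle^{\perp n}$.
So $\Sigma=\{p\}$, condition (A) holds, and $a_p=1$.
The lattice $L$ does not split off $\Htr$, and (B) holds exactly when $\fp$ is not principal.
For $n\geq14$, the lift is therefore injective on $\bS_1$ if and only if $\fp$ is not principal.

Now take $K=\Q(\sqrt{-3})$ and $M=E_8^{\perp3}\perp\Htr$, where $E_8$ carries its Eisenstein structure of rank four.
Then $n=13$ and $A_M=0$, and (B) fails for every prime $p\equiv1\pmod3$.
The space $\cR_p$ is spanned by the characteristic function of $Y_1\otimes\Z_p^2$, which is fixed by $\SL_2(\Z_p)$.
Hence $\dim\bS^{\{p\}}\leq\dim S_{14}(\SL_2(\Z))=0$.
By Theorem \ref{thm:kernel}, $\ker\LU=\ker P_{\cU}$ for all these lattices.
This completes the proof of Theorem \ref{thm:criterion}.

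\begin{thebibliography}{GQT14}
\bibitem[Bru02]{Bru02} J. H. Bruinier, \emph{Borcherds products on $\mathrm O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.
\bibitem[Bru14]{Bru14} J. H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra 397 (2014).
\bibitem[BF06]{BF} J. H. Bruinier and J. Funke, \emph{On the injectivity of the Kudla--Millson lift and surjectivity of the Borcherds lift}, arXiv:math/0606178.
\bibitem[Del74]{Del} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974).
\bibitem[FH21]{FH} J. Funke and E. Hofmann, \emph{The construction of Green currents and singular theta lifts for unitary groups}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem[GQT14]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
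\bibitem[Hec27]{Hec} E. Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg 5 (1927).
\bibitem[Jac62]{Jac} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem[JS76]{JS} H. Jacquet and J. A. Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. 38 (1976).
\bibitem[KM90]{KM} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES 71 (1990).
\bibitem[Lan80]{Lan} R. P. Langlands, \emph{Base change for $\mathrm{GL}(2)$}, Ann. of Math. Stud. 96, Princeton, 1980.
\bibitem[LZZ26]{LZZ} Y. Li, M. Zhang and R. Zuffetti, \emph{An adelic approach to the Kudla--Millson lifts over totally real number fields}, arXiv:2609.12148.
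\bibitem[Met25]{Met} I. Metzler, \emph{A new converse theorem for Borcherds products}, arXiv:2512.20701.
\bibitem[MZ23]{MZ} I. Metzler and R. Zuffetti, \emph{Injectivity of the genus 1 Kudla--Millson lift on locally symmetric spaces}, arXiv:2312.00572.
\bibitem[MS10]{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).
\bibitem[M\"ul24]{Mul} M. K.-H. M\"uller, \emph{The basis problem for modular forms for the Weil representation}, arXiv:2407.01205.
\bibitem[New80]{New} D. J. Newman, \emph{Simple analytic proof of the prime number theorem}, Amer. Math. Monthly 87 (1980).
\bibitem[OM63]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem[Que95]{Que} H.-G. Quebbemann, \emph{Modular lattices in Euclidean spaces}, J. Number Theory 54 (1995).
\bibitem[SS97]{SS} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).
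\bibitem[Yao26]{Yao} H. Yao, \emph{The injectivity of the Kudla--Millson lift on unitary Shimura varieties}, arXiv:2611.21692.
\end{thebibliography}
\end{document}
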